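\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open Question}

\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\step}[2]{\langle #1,#2\rangle}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\below}{\preccurlyeq}

\title{Projectivity without Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the projective formulas of the basic modal logic $\K$ and, with them, the
finitely generated projective modal algebras. Ghilardi's characterisation by the extension
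property, which holds for transitive logics, is known to fail for $\K$.

We prove that a formula is projective in $\K$ iff every finite acyclic Kripke model can be
made into a model of the formula by changing the valuation only within a bounded distance of
the points where the formula fails. This condition is in turn equivalent to a contraction
property of a finite set of types. It follows that projectivity in $\K$ is decidable. The
problem is {\sf EXPTIME}-complete. Projective unifiers can always be found at exponential
modal depth, and this depth can be necessary.

We also give an exact formula of $\K$ that is not projective. An appendix shows that
decidability is lost when the converse modality is added.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the projective formulas of the basic modal logic $\K$. A \emph{unifier}
of $\phi$ is a substitution $\sigma$ such that $\sigma\phi$ is a theorem. It is
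\emph{projective} if, moreover, $\sigma p\eq p$ is a global consequence of $\phi$, for every
variable $p$ of $\phi$. A projective unifier is a most general one. A formula has such a
unifier precisely if the modal algebra that it presents is projective \cite{Ghi97}.

For transitive logics with the finite model property the situation is well understood.
Building on his work on intuitionistic logic \cite{Ghi99}, Ghilardi showed in \cite{Ghi00}
that the projective formulas are those with the \emph{extension property}: if the formula
holds outside the root cluster of a finite rooted model, then we can make it hold everywhere
by changing the valuation on that cluster. Je\v{r}\'abek extended the theorem to formulas
with parameters \cite{Jer15b}. It underlies much of what is known about unification and
admissible rules in {\sf K4}, {\sf S4} and {\sf GL}. Recently, an extension property was
shown to characterise projectivity in the logics $\K+\Box^n\bot$ as well, where it gives a
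$\Pi^p_2$ decision procedure \cite{Kn26}.

For $\K$ itself the theorem is false. The formula $p\to\Box p$ has the extension property,
but it is not projective \cite{Jer15a}. Balbiani and Gougeon have a description of
projectivity by duality that does not presuppose transitivity \cite{BG22}. However, it asks
for a map on an infinite canonical frame and does not supply an algorithm. As far as we know,
it has been open what should replace Ghilardi's theorem for $\K$, and whether projectivity in
$\K$ is decidable at all. We answer both questions.

Where does the difficulty lie? Given the extension property, we can correct any finite acyclic
model by recursion along the frame. But this recursion may carry the effect of one error
arbitrarily far, and a substitution can only inspect a bounded part of the model. So, we need
two further things. First, the effect of an error should die out after boundedly many steps.
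Secondly, the corrected values should be computable from a bounded part of the model, even
where errors are dense and even on frames with cycles. The first demand is visibly necessary.
Our main insight is that it implies the second. Here are the results.
\begin{itemize}
\item
A formula $\phi$ is projective iff there is an $n$ such that every finite acyclic model can
be turned into a model of $\phi$ without changing the points that satisfy $\Box^{\le n}\phi$.
This is equivalent to a finite condition that we call contractivity (Theorem~\ref{main}).
\item
Projectivity is {\sf EXPTIME}-complete (Theorem~\ref{exptime}). The modal depth needed for a
projective unifier is exponential in the worst case (Theorem~\ref{depth}).
\item
In contrast to {\sf K4}, {\sf S4} and {\sf GL}, the logic $\K$ has exact formulas that are not
projective (Theorem~\ref{exact}).
\end{itemize}
The characterisation and the algorithm allow parameters, and the lower bounds do not use them.
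Our results do not provide a test for mere unifiability.

Some of our ideas have relatives elsewhere. Van Gool and Marti study modal unification as a
colouring problem with local constraints \cite{GM23}. Our preorders on types are a least fixed
point version of the upward simulations for tree automata of \cite{ABHKV08}. The iteration
that produces the unifier is modelled on Nadler's proof of the fixed point theorem for
multi-valued contractions \cite{Nad69}. The equivalence of a repair property with a finite
criterion has an analogue in the work of Brightwell and Winkler on dismantlable graphs
\cite{BW00}. We will not need the theorems of these papers.

\subsection{Plan of the Paper}
Section~\ref{modelsection} fixes our conventions and introduces types. The characterisation
is proved in Section~\ref{charsection}. Section~\ref{compsection} treats complexity and
transfers the algorithm to {\sf KT} and {\sf KD}. In Section~\ref{exactsection}, we separate
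exactness from projectivity. Appendix~\ref{converse} explains what happens in tense logic.

\subsection{Prerequisites}
The reader should know Kripke semantics, including generated submodels and unravelling, as
presented in \cite{BRV01} or \cite{CZ97}. No background in unification theory is needed. For
the lower bounds, we quote the complexity of global consequence in $\K$ and, in the appendix,
the undecidability of halting for counter machines.

\section{Models and Types}\label{modelsection}
In Subsection~\ref{substitutions}, we view substitutions as operations on models. In
Subsection~\ref{types}, we turn a formula into a constraint that links each point to its
successors.

\subsection{Substitutions}\label{substitutions}
Formulas are built from \emph{atoms} by the Boolean connectives and $\Box$. An atom is either
a \emph{variable} or a \emph{parameter}. Substitutions leave the parameters fixed. A formula
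without atoms is \emph{closed}. We write $|\phi|$ for the number of subformulas of $\phi$,
and $\Box^{\le n}\phi$ for $\bigwedge_{i\le n}\Box^i\phi$.

Let $\M$ be a Kripke model with non-empty domain $W$ and accessibility relation $R$. The set
of successors of $w$ is $R[w]$. We say that $\M$ is a \emph{model of} $\phi$, or
$\M\models\phi$, if $\phi$ holds at every point. A model is \emph{acyclic} if $R$ has no
cycles. Loops count as cycles.

We write $\vdash\phi$ for provability in $\K$. We write $\phi\vdash\psi$ if $\psi$ can be
derived from $\phi$ and the theorems of $\K$ by modus ponens and necessitation. It is standard
that the following are equivalent:
\begin{itemize}
\item $\phi\vdash\psi$;
\item every model of $\phi$ is a model of $\psi$;
\item $\vdash\Box^{\le n}\phi\to\psi$, for some $n$.
\end{itemize}
A substitution $\sigma$ is a \emph{projective unifier} of $\phi$ if $\vdash\sigma\phi$ and
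$\phi\vdash\sigma p\eq p$, for each variable $p$ of $\phi$. If there is such a $\sigma$, then
$\phi$ is \emph{projective}.

A \emph{variant} of $\M$ is a model with the same frame and the same values of the parameters.
The variant $\sigma\M$ makes a variable $p$ true at $w$ iff $\M,w\models\sigma p$. Thus,
$\sigma\M,w\models\psi$ iff $\M,w\models\sigma\psi$. By completeness, we have:

\begin{lemma}\label{semantic}
A substitution $\sigma$ is a projective unifier of $\phi$ iff $\sigma\M\models\phi$, for every
$\M$, and $\sigma\M$ agrees with $\M$ on the variables of $\phi$ whenever $\M\models\phi$.
\end{lemma}

\subsection{Types}\label{types}
Fix a formula $\phi$ of modal depth $d$. Its \emph{letters} are its atoms and its subformulas
of the form $\Box\psi$. We use the following notions.
\begin{itemize}
\item
A \emph{valuation} $\alpha$ assigns truth values to the atoms of $\phi$. We write
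$\alpha\sim\beta$ if $\alpha$ and $\beta$ agree on the parameters. In a model, $\alpha_w$ is
the valuation at the point $w$.
\item
A \emph{type} $t$ assigns truth values to the letters. By the Boolean clauses, this determines
whether $t\models\psi$, for every subformula $\psi$ of $\phi$. The type of $w$ in $\M$ is
$\tp_\M(w)$. It depends only on the part of $\M$ within $d$ steps of $w$.
\item
The \emph{profile} $\pr(S)$ of a set of types $S$ consists of the letters $\Box\psi$ such that
$s\models\psi$, for all $s\in S$.
\item
$\step{\alpha}{S}$ is the type that agrees with $\alpha$ on the atoms and makes a letter
$\Box\psi$ true iff it is in $\pr(S)$.
\item
$T$ is the set of types that occur in models of $\phi$.
\end{itemize}

\begin{lemma}\label{truth}
In any model $\M$, the function $\tp_\M$ is the unique function $\tau$ from points to types
such that $\tau(w)=\step{\alpha_w}{\tau(R[w])}$, for all $w$.
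\end{lemma}

\begin{proof}
Clearly, $\tp_\M$ satisfies the equation. For any solution $\tau$, induction on the subformula
$\psi$ shows that, for all $w$, we have $\tau(w)\models\psi$ iff $\M,w\models\psi$.
\end{proof}

Say that a set of types $U$ is \emph{supported} if each $t\in U$ satisfies $\phi$ and has the
form $\step{\alpha}{S}$, for some $S\subseteq U$.

\begin{lemma}\label{supported}
\begin{enumerate}[i.]
\item
$T$ is the largest supported set, and each of its elements occurs in a finite model of $\phi$.
\item
If $S\subseteq T$ and $\step{\alpha}{S}\models\phi$, then $\step{\alpha}{S}\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{truth}, the set $T$ is supported. Let $U$ be non-empty and supported. Write each
$t\in U$ as $\step{\alpha_t}{S_t}$ with $S_t\subseteq U$. Consider the model with domain $U$,
with $R[t]:=S_t$, and with valuation $\alpha_t$ at $t$. By Lemma~\ref{truth}, the type of the
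point $t$ is $t$. So, this is a finite model of $\phi$ and $U\subseteq T$. This proves (i).
For (ii), note that $T\cup\{\step{\alpha}{S}\}$ is supported.
\end{proof}

\section{The Characterisation}\label{charsection}
We keep $\phi$, $d$ and $T$ as above. Subsection~\ref{conditions} introduces our two
conditions and states the main theorem. Its two substantial implications are proved in
Subsections~\ref{necessity} and \ref{sufficiency}.

\subsection{Repairs and Contraction}\label{conditions}
An \emph{$n$-repair} of $\M$ is a variant $\M'$ of $\M$ such that:
\begin{itemize}
\item
$\M'\models\phi$;
\item
if $\M,w\models\Box^{\le n}\phi$, then $\M$ and $\M'$ agree at $w$ on the variables of $\phi$.
\end{itemize}
We call $\phi$ \emph{repairable} if there is an $n$ such that every finite acyclic model has
an $n$-repair. We stress that no uniformity or definability is demanded of the repairs.

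Our second condition only concerns the finite set $T$. We say that $\phi$ has the
\emph{extension property} if, for every $S\subseteq T$ and every $\alpha$, there is a
$\beta\sim\alpha$ with $\step{\beta}{S}\models\phi$. We define relations $\below_k$ on $T$.
\begin{itemize}
\item
$s\below_0 t$ iff $s=t$.
\item
$s\below_{k+1}t$ iff, for all $S\subseteq T$ and all $\alpha$ with
$\step{\alpha}{S\cup\{s\}}\models\phi$, there is a $\beta\sim\alpha$ such that
\[
\step{\beta}{S\cup\{t\}}\models\phi
\quad\text{and}\quad
\step{\alpha}{S\cup\{s\}}\below_k\step{\beta}{S\cup\{t\}}.
\]
\end{itemize}
The last two types are in $T$, by Lemma~\ref{supported}(ii). Informally, $s\below_k t$ says
that, if we were expecting $s$ and find $t$, we can make up for the difference within $k$
steps, without knowing the steps in advance.

\begin{lemma}\label{preorder}
Each $\below_k$ is a preorder and is contained in $\below_{k+1}$. The sequence of these
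relations is constant from $N:=|T|^2$ on.
\end{lemma}

\begin{proof}
We use induction on $k$. For reflexivity of $\below_{k+1}$, take $\beta:=\alpha$. For
transitivity, suppose $s\below_{k+1}t\below_{k+1}u$. Given $S$ and $\alpha$, the first
assumption provides a $\beta$. Applied to $S$ and $\beta$, the second provides a $\gamma$.
This $\gamma$ is as required, since $\below_k$ is transitive.

By reflexivity, $\below_0$ is contained in $\below_1$. The rest follows, since $\below_{k+1}$
is obtained from $\below_k$ by a monotone operation that does not depend on $k$.
\end{proof}

We call $\phi$ \emph{contractive} if it has the extension property and $s\below_N t$, for all
$s,t\in T$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}[i.]
\item $\phi$ is projective in $\K$.
\item $\phi$ is repairable.
\item $\phi$ is contractive.
\end{enumerate}
\end{theorem}

\begin{proof}
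Let $\sigma$ be a projective unifier of $\phi$. There is an $n$ such that
$\vdash\Box^{\le n}\phi\to(\sigma p\eq p)$, for all variables $p$ of $\phi$. Then $\sigma\M$
is an $n$-repair of $\M$, for every $\M$. So, (i) implies (ii). The implication from (ii) to
(iii) is Theorem~\ref{repcon} below, and the one from (iii) to (i) is Theorem~\ref{conproj}.
\end{proof}

\begin{example}
Both $p\to\Box p$ and $p\to\Box\neg p$ have the extension property, since we can always make
$p$ false.

For $p\to\Box p$, suppose $s\models p$ and $t\not\models p$. Take $S:=\emptyset$ and let
$\alpha$ make $p$ true. Then $\beta$ must make $p$ false, and we have a pair of the same kind
again. So, $s\below_k t$ holds for no $k$.

For $p\to\Box\neg p$, the relation $\below_3$ is total. In the first step, we let $\beta$ make
$p$ false. In the next two steps, we can take $\beta:=\alpha$. After the second step the two
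types agree on $p$, and after the third they are equal.
\end{example}

\subsection{From Repairs to Contraction}\label{necessity}
We first collect two simple consequences of repairability.

\begin{lemma}\label{cut}
Suppose every finite acyclic model has an $n$-repair.
\begin{enumerate}[i.]
\item
If $\M'$ is an $n$-repair of $\M$ and $\M,w\models\Box^{\le n+d}\phi$, then
$\tp_{\M'}(w)=\tp_\M(w)$.
\item
Every $t\in T$ occurs in a finite acyclic model of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i): All points within $d$ steps of $w$ satisfy $\Box^{\le n}\phi$. So, they keep their
valuations.

Ad (ii): Take a point of type $t$ in a finite model of $\phi$. Unravel the model from this
point and cut the tree off at depth $n+2d$. The nodes of depth at most $n+d$ have the same
types as the points they come from. So, the root has type $t$ and satisfies
$\Box^{\le n+d}\phi$. By (i), an $n$-repair of the tree is as desired.
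\end{proof}

A repair may depend on the whole model, but the definition of $\below_k$ asks for choices that
are made one step at a time. We bridge the gap with a model in which all possible
continuations are present together. A repair has to give each point a single valuation, and
this must serve for all of them.

\begin{theorem}\label{repcon}
If $\phi$ is repairable, then it is contractive.
\end{theorem}

\begin{proof}
Suppose every finite acyclic model has an $n$-repair. For each $u\in T$, choose a finite
acyclic model of $\phi$ with a point $w_u$ of type $u$. Let $\mathcal B$ be the disjoint union
of these models. If $\mathcal B$ is a generated submodel of $\M$, then $w_u$ still has type
$u$ in every $n$-repair of $\M$, by Lemma~\ref{cut}(i).

We verify the extension property. Given $S\subseteq T$ and $\alpha$, add to $\mathcal B$ one
new point, with valuation $\alpha$, whose successors are the $w_u$ for $u\in S$. In an
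$n$-repair, this point has a type $\step{\beta}{S}$ with $\beta\sim\alpha$, and this type
satisfies $\phi$.

Now consider $s,t\in T$ and put $k:=n+2d+1$. We show that $s\below_k t$. By
Lemma~\ref{preorder}, this suffices. We define \emph{histories} $h$, of length $|h|\le k$,
together with types $u_h\in T$.
\begin{itemize}
\item
The empty sequence $\varepsilon$ is a history and $u_\varepsilon:=s$.
\item
Suppose $g$ is a history with $|g|<k$, and $S\subseteq T$, and
$\step{\alpha}{S\cup\{u_g\}}\models\phi$. Then $h:=g(\alpha,S)$ is a history and
$u_h:=\step{\alpha}{S\cup\{u_g\}}$.
\end{itemize}
We extend $\mathcal B$ to a model $\M$. Put $x_\varepsilon:=w_t$. For each history
$h=g(\alpha,S)$, add a new point $x_h$ with valuation $\alpha$. Its successors are $x_g$ and
the $w_u$ for $u\in S$. The model $\M$ is finite and acyclic, and $\mathcal B$ is a generated
submodel of it. Note that the histories start from $s$, whereas the points are built on top of
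a point of type $t$.

We claim that $x_h$ and $u_h$ agree on all subformulas of $\phi$ of modal depth less than
$|h|$. For $h=\varepsilon$, there is nothing to prove. Let $h=g(\alpha,S)$. There is agreement
on the atoms. If $\Box\psi$ has depth less than $|h|$, then $\psi$ has depth less than $|g|$.
So, $x_g$ and $u_g$ agree on $\psi$, by the induction hypothesis, and so do $w_u$ and $u$, for
$u\in S$. Hence, $x_h$ and $u_h$ agree on $\Box\psi$. The Boolean cases are trivial.

In particular, if $|h|>d$, then $x_h$ has type $u_h$ and satisfies $\phi$. Suppose $|h|=k$. A
point within $n+d$ steps of $x_h$ is either in $\mathcal B$ or of the form $x_g$ with
$|g|\ge d+1$. So, $\M,x_h\models\Box^{\le n+d}\phi$.

Let $\M'$ be an $n$-repair of $\M$ and put $t_h:=\tp_{\M'}(x_h)$. These types are in $T$. We
prove, by downward induction on $|h|$, that
\[ u_h\below_{k-|h|}t_h. \]
For $|h|=k$, we have $t_h=u_h$, by Lemma~\ref{cut}(i). Let $|h|<k$, and suppose $S\subseteq T$
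and $\step{\alpha}{S\cup\{u_h\}}\models\phi$. Then $h':=h(\alpha,S)$ is a history. Let $\beta$
be the valuation of $x_{h'}$ in $\M'$. We have $\beta\sim\alpha$ and
$t_{h'}=\step{\beta}{S\cup\{t_h\}}\models\phi$. The induction hypothesis gives
$u_{h'}\below_{k-|h|-1}t_{h'}$. This is what the definition of $\below_{k-|h|}$ asks for.

Finally, $u_\varepsilon=s$ and $t_\varepsilon=t$. So, $s\below_k t$.
\end{proof}

\subsection{From Contraction to Unifiers}\label{sufficiency}
In the definition of $\below_{k+1}$, only one successor is replaced. Since we are dealing with
preorders, we can also replace all of them at once.

\begin{lemma}\label{lift}
Let $s_i\below_{k+1}t_i$, for $1\le i\le r$, and suppose
$\step{\alpha}{\{s_1,\dots,s_r\}}\models\phi$. Then there is a $\beta\sim\alpha$ such that
\[
\step{\beta}{\{t_1,\dots,t_r\}}\models\phi
\quad\text{and}\quad
\step{\alpha}{\{s_1,\dots,s_r\}}\below_k\step{\beta}{\{t_1,\dots,t_r\}}.
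\]
\end{lemma}

\begin{proof}
Put $S_i:=\{t_1,\dots,t_i,s_{i+1},\dots,s_r\}$. For $i\geq 1$, we have
$S_{i-1}=U\cup\{s_i\}$ and $S_i=U\cup\{t_i\}$, where
$U:=\{t_1,\dots,t_{i-1},s_{i+1},\dots,s_r\}$. So, starting from $\alpha_0:=\alpha$, we find
$\alpha_i\sim\alpha_{i-1}$ with $\step{\alpha_i}{S_i}\models\phi$ and
$\step{\alpha_{i-1}}{S_{i-1}}\below_k\step{\alpha_i}{S_i}$. Take $\beta:=\alpha_r$ and apply
Lemma~\ref{preorder}.
\end{proof}

We now let all points of a model revise their types in parallel. In each round, a point moves
to the nearest type that fits the current types of its successors. The moves get shorter in
every round, so the process comes to a halt.

\begin{theorem}\label{conproj}
If $\phi$ is contractive, then it has a projective unifier of modal depth at most $d+N$.
\end{theorem}

\begin{proof}
For $s,t\in T$, let $\delta(s,t)$ be the least $k$ with $s\below_k t$. Thus,
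$\delta(s,t)\le N$, and $\delta(s,t)=0$ iff $s=t$. We define two functions with values in $T$.
\begin{itemize}
\item
Let $t$ be any type. If $t\in T$, then $g(t):=t$. Otherwise, $g(t)$ is some fixed element of
$T$ that agrees with $t$ on the parameters. There is one, by the extension property for
$S=\emptyset$.
\item
Let $t\in T$ and $S\subseteq T$. Consider the types $\step{\beta}{S}$ that satisfy $\phi$ and
agree with $t$ on the parameters. There is at least one, by the extension property. We let
$f(t,S)$ be such a type for which $\delta(t,\step{\beta}{S})$ is least. Ties are broken by a
fixed ordering of the valuations $\beta$.
\end{itemize}
We note that $f(t,S)$ depends only on $t$ and $\pr(S)$.

Consider an arbitrary model $\M$. It may be infinite and it may have cycles. We define
$\tau_j:W\to T$ by:
\[
\tau_0(w):=g(\tp_\M(w)),\qquad \tau_{j+1}(w):=f\bigl(\tau_j(w),\tau_j(R[w])\bigr).
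\]
Each $\tau_j(w)$ agrees with $\alpha_w$ on the parameters. We claim that, for all $j\le N$ and
all $w$,
\[ (\dag)\qquad \tau_j(w)\below_{N-j}\tau_{j+1}(w). \]
For $j=0$, this holds since $\below_N$ is total. Suppose we have $(\dag)$ for some $j<N$ and
all points. Fix $w$. By the definition of $f$, we have
$\tau_{j+1}(w)=\step{\alpha}{\tau_j(R[w])}\models\phi$, for some $\alpha\sim\alpha_w$. The
pairs $(\tau_j(v),\tau_{j+1}(v))$, for $v\in R[w]$, form a finite subset of $\below_{N-j}$.
By Lemma~\ref{lift}, there is a $\beta\sim\alpha$ with
\[
\step{\beta}{\tau_{j+1}(R[w])}\models\phi
\quad\text{and}\quad
\tau_{j+1}(w)\below_{N-j-1}\step{\beta}{\tau_{j+1}(R[w])}.
\]
This type is one of the candidates for $\tau_{j+2}(w)$. By the minimality in the definition of
$f$, we find $\tau_{j+1}(w)\below_{N-j-1}\tau_{j+2}(w)$. This proves the claim.

For $j=N$, the claim says that $\tau_N=\tau_{N+1}$. Hence,
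$\tau_N(w)=\step{\beta_w}{\tau_N(R[w])}$, where $\beta_w$ is the restriction of $\tau_N(w)$ to
the atoms. Let $\M^\ast$ be the variant of $\M$ with valuation $\beta_w$ at $w$. By
Lemma~\ref{truth}, we have $\tp_{\M^\ast}=\tau_N$. So, $\M^\ast\models\phi$.

Suppose $\M\models\phi$. Then $\tau_0=\tp_\M$. Moreover, if $\tau_j=\tp_\M$, then $\tp_\M(w)$
is itself a candidate for $\tau_{j+1}(w)$, and it is the only one at distance $0$. So,
$\tau_N=\tp_\M$, and $\M^\ast$ agrees with $\M$ on the variables of $\phi$.

It remains to see that the passage from $\M$ to $\M^\ast$ is given by a substitution. For each
subformula $\psi$ of $\phi$, we construct a formula $\theta_j^\psi$, independent of $\M$, that
holds at $w$ iff $\tau_j(w)\models\psi$. It is enough to do this for the letters, since the
Boolean clauses take care of the rest. For a letter $e$, we can take for $\theta_0^e$ a
Boolean combination of letters. Next, $\Box\psi$ is in $\pr(\tau_j(R[w]))$ iff
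$\Box\theta_j^\psi$ holds at $w$. So, we can take for $\theta_{j+1}^e$ a Boolean combination
of the $\theta_j^{e'}$, for letters $e'$, and the $\Box\theta_j^\psi$, for letters $\Box\psi$.
The modal depth of $\theta_j^\psi$ is at most $d+j$.

Put $\sigma p:=\theta_N^p$, for the variables $p$ of $\phi$. Then $\sigma\M$ and $\M^\ast$
agree on the atoms of $\phi$. By Lemma~\ref{semantic}, we are done.
\end{proof}

\begin{remark}
The iteration acts on types and not just on valuations. At an intermediate stage, the boxed
letters of $\tau_{j+1}(w)$ describe the successors as they were one round earlier. This lag is
what makes Lemma~\ref{lift} applicable, whatever the shape of the frame. It disappears when
the process becomes stationary.
\end{remark}

\begin{remark}
Nothing depends on having a single modality. With finitely many boxes, let $S$ be a set of
pairs $(i,s)$, standing for an $i$-successor of type $s$. In the clause for $\below_{k+1}$, we
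quantify over $i$ as well and replace $(i,s)$ by $(i,t)$. With this reading, the proofs above
apply to polymodal $\K$, that is, to the description logic $\mathcal{ALC}$.
\end{remark}

\section{Complexity}\label{compsection}
We determine the cost of recognising projective formulas in Subsection~\ref{decision}, and
the depth of their unifiers in Subsection~\ref{depthsection}. Subsection~\ref{ktkd} deals with
{\sf KT} and {\sf KD}.

\subsection{The Decision Problem}\label{decision}
We use the fact that it is {\sf EXPTIME}-hard to decide whether $\theta\vdash\chi$. See
\cite{Spa93} or \cite{CL94}.

\begin{theorem}\label{exptime}
Projectivity in $\K$ is {\sf EXPTIME}-complete, both with and without parameters. If $\phi$ is
projective, then a projective unifier, written with shared subformulas, can be computed in
time $2^{O(|\phi|)}$.
\end{theorem}

\begin{proof}
There are at most $2^{|\phi|}$ types, valuations and profiles. We have
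$\pr(S\cup\{s\})=\pr(S)\cap\pr(\{s\})$. So, for any set of types $U$, we can list the profiles
of the subsets of $U$ in time $2^{O(|\phi|)}$, by closing under intersections. In all our
definitions, a quantifier over sets $S$ can be replaced by one over their profiles.

We compute $T$ by Lemma~\ref{supported}(i). We start with all types that satisfy $\phi$, and
we repeatedly delete those that are not of the form $\step{\alpha}{S}$ for a subset $S$ of the
remaining types. We then test the extension property and compute
$\below_0,\dots,\below_N$, where $N\le 4^{|\phi|}$. All this takes time $2^{O(|\phi|)}$. By
Theorem~\ref{main}, it decides projectivity. The unifier of Theorem~\ref{conproj} is built in
$N+1$ layers. Each layer consists of at most $|\phi|$ Boolean functions of at most $2|\phi|$
arguments, whose tables we can compute. This gives the upper bounds.

For the lower bound, let $\theta$ and $\chi$ be given. We treat all their atoms as variables.
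Let $x$ and $y$ be fresh variables, and let $\psi^y$ be the result of replacing each
$\Box(\cdot)$ in $\psi$ by $\Box(y\to\cdot)$. We define:
\begin{align*}
\eta &:= \bigl(y\to(\theta^y\wedge\Diamond\neg y)\bigr)\wedge
        \bigl(\neg y\to\Diamond(y\wedge\neg\chi^y)\bigr),\\
\phi &:= x\to(\eta\wedge\Box x).
\end{align*}
The formula $\eta$ is false at every point without successors. It has a model iff
$\theta\nvdash\chi$. Indeed, the $y$-points of a model of $\eta$ form a model of $\theta$ that
refutes $\chi$. Conversely, take a model of $\theta$ with a point $w$ that refutes $\chi$, and
make $y$ true everywhere. Add one new point where $y$ is false, which sees $w$ and is seen by
all old points. The result is a model of $\eta$.

In a model of $\phi$, the $x$-points, if there are any, form a generated submodel that is a
model of $\eta$. So, if $\theta\vdash\chi$, then $\phi\vdash\neg x$, and substituting $\bot$
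for $x$ gives a projective unifier. Suppose $\theta\nvdash\chi$. A model of $\eta$ with $x$
true everywhere shows that some type in $T$ makes $x$ true. Such a type cannot occur in a
finite acyclic model of $\phi$, since an $x$-point would lead to an $x$-point without
successors. By Lemma~\ref{cut}(ii), the formula $\phi$ is not repairable. Thus, $\phi$ is
projective iff $\theta\vdash\chi$.
\end{proof}

A finitely generated projective modal algebra is a retract of a finitely generated free
algebra. So, it is finitely presented, say by the single relation $\phi=\top$. The algebra
presented by a parameter-free $\phi$ is projective iff $\phi$ is projective \cite{Ghi97}.
Hence:

\begin{corollary}
The finitely generated projective modal algebras are, up to isomorphism, the algebras
presented by contractive parameter-free formulas. It is decidable whether a given finite
presentation defines a projective modal algebra.
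\end{corollary}

\subsection{The Depth of Unifiers}\label{depthsection}
The number of rounds in our iteration cannot be reduced substantially.

\begin{theorem}\label{depth}
Every projective $\phi$ has a projective unifier of modal depth at most $|\phi|+4^{|\phi|}$.
For each $n\geq 1$, there is a parameter-free projective formula $\phi_n$, with
$|\phi_n|=O(n)$, all of whose unifiers have modal depth at least $2^n-1$.
\end{theorem}

\begin{proof}
The first claim follows from Theorems~\ref{main} and \ref{conproj}. For the second, put
$m:=2^n-1$. We read the variables $x_0,\dots,x_{n-1}$ at a point as the binary digits of a
number, the \emph{value} of the point. With $\oplus$ for exclusive disjunction, let:
\begin{align*}
\upsilon &:= \bigwedge_{i<n}(\Box x_i\vee\Box\neg x_i)\wedge\neg\bigwedge_{i<n}\Box x_i,\\
\phi_n &:= \bigwedge_{i<n}\Bigl(x_i\eq\Bigl(\Diamond\top\wedge
   \bigl(\upsilon\to(\Box x_i\oplus\bigwedge_{j<i}\Box x_j)\bigr)\Bigr)\Bigr).
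\end{align*}
This formula has $O(n)$ subformulas. It says that the value is $0$ if there are no successors,
that it is $k+1$ if there are successors and they all have the same value $k<m$, and that it
is $m$ in all other cases.

Define closed formulas by $\kappa_0:=\Box\bot$ and
$\kappa_{k+1}:=\Diamond\top\wedge\Box\kappa_k$. They are pairwise incompatible. On any frame,
we get a model of $\phi_n$ by giving a point value $k$ if it satisfies $\kappa_k$ with $k<m$,
and value $m$ if there is no such $k$. Conversely, induction on $k<m$ shows that, in any model
of $\phi_n$, a point has value $k$ iff it satisfies $\kappa_k$. So, this assignment, which is
given by closed formulas, is a projective unifier.

Let $\sigma$ be any unifier. Let $\M$ have points $0,\dots,m$, where $k+1$ sees only $k$ and
$0$ sees nothing, and let all atoms be false. In $\sigma\M$, the points $m-1$ and $m$ have
different values. In $\M$, they agree on all formulas of modal depth less than $m$. So, some
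$\sigma x_i$ has depth at least $m$.
\end{proof}

\subsection{Reflexivity and Seriality}\label{ktkd}
Let $L$ be {\sf KT} or {\sf KD}. Projectivity in $L$ is defined as for $\K$.
Lemma~\ref{semantic} holds for $L$ if we restrict it to $L$-models, that is, to reflexive or
to serial models, respectively. We obtain $\psi^L$ from $\psi$ by recursively replacing
$\Box\chi$ by $\Box\chi\wedge\chi$ in the case of {\sf KT}, and by
$\Box\chi\wedge(\Box\bot\to\chi)$ in the case of {\sf KD}. We have $|\psi^L|=O(|\psi|)$.

\begin{theorem}
A formula $\phi$ is projective in $L$ iff $\phi^L$ is projective in $\K$. Hence, projectivity
in {\sf KT} and in {\sf KD} is decidable in exponential time.
\end{theorem}

\begin{proof}
Let $\M^L$ be the result of adding a loop to each point of $\M$, in the case of {\sf KT}, and
to each point without successors, in the case of {\sf KD}. Then $\M^L$ is an $L$-model, and
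$\M,w\models\psi^L$ iff $\M^L,w\models\psi$. If $\M$ is an $L$-model, then $\M^L=\M$. So,
$\phi$ and $\phi^L$ are equivalent in $L$-models, and a projective unifier of $\phi^L$ in $\K$
is one of $\phi$ in $L$.

Conversely, let $\sigma$ be a projective unifier of $\phi$ in $L$. Put
$\sigma^Lp:=(\sigma p)^L$. For every $\M$, we have $(\sigma^L\M)^L=\sigma(\M^L)\models\phi$.
So, $\sigma^L\M\models\phi^L$. If $\M\models\phi^L$, then $\M^L\models\phi$. In that case,
$\sigma$ does not change the variables of $\phi$ in $\M^L$, and so $\sigma^L$ does not change
them in $\M$.
\end{proof}

\section{Exact Formulas}\label{exactsection}
A parameter-free formula $\phi$ is \emph{exact} if there is a substitution $\sigma$ such that
$\phi\vdash\psi$ iff $\vdash\sigma\psi$, for all $\psi$ in the variables of $\phi$. This says
that the algebra presented by $\phi$ embeds into a free algebra. Projective formulas are
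exact. In {\sf K4}, {\sf S4} and {\sf GL} the converse holds too, as a consequence of the
results on projective approximations in \cite{Ghi00}. The formula $p\to\Box p$ does not
separate the two notions in $\K$, since it is not exact \cite{Jer15a}.

We give a formula that does. It also shows that the definition of repairability needs acyclic
models, and that trees are not enough.

We call the four valuations of two variables \emph{colours} and number them $0,1,2,3$. Put:
\[ A(0):=\{0,1\},\qquad A(c):=\{0,1,2,3\}\setminus\{c\},\ \text{ for } c\neq 0. \]
Let $\phi_{\sf e}$ be the formula of modal depth $1$ that says: if there are successors and
they all have the same colour $c$, then the colour of the present point is in $A(c)$.

\begin{theorem}\label{exact}
The formula $\phi_{\sf e}$ is exact, and every finite tree model has a $2$-repair for it.
However, it is not projective. In particular, there is a finitely presented subalgebra of a
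free modal algebra that is not projective.
\end{theorem}

\begin{proof}
We first show that $\phi_{\sf e}$ is not repairable. Let $n$ be given. We consider the model
whose points are the empty sequence and all sequences $c_1\dots c_j$ over $\{1,2,3\}$ with
$1\le j\le n+2$, with $c_1=2$, and with $c_{i+1}\neq c_i$. The empty sequence has colour $0$
and no successors. The point $c_1\dots c_j$ has colour $c_j$, and its only successor is
$c_1\dots c_{j-1}$. This model is finite and acyclic, and $\phi_{\sf e}$ fails only at the
sequence of length $1$.

Suppose we have an $n$-repair. The empty sequence keeps its colour. So, the sequence of length
$1$ changes colour, since $2\notin A(0)$. Suppose a non-empty sequence $h$ of length less than
$n+2$ changes colour from $c$ to $c'$. There is a $c''\in\{1,2,3\}\setminus\{c\}$ with
$c''\notin A(c')$: if $c'\neq0$, take $c'$, and otherwise take an element of
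$\{2,3\}\setminus\{c\}$. Then the point $hc''$ changes colour too. By induction, some sequence
of length $n+2$ changes colour. But it satisfies $\Box^{\le n}\phi_{\sf e}$, a contradiction.

We turn to exactness. We use two further variables to give each point $w$, besides its colour
$c(w)$, a second colour $e(w)$. We think of $e(w)$ as a prediction of the colour of the
predecessors of $w$. A point $w$ is \emph{faulty} if $\phi_{\sf e}$ fails at $w$ or if
$e(v)\neq c(w)$, for some successor $v$ of $w$. Let $\rho(w)$ be the least number of steps
from $w$ to a faulty point, if that number is at most $2$, and $3$ otherwise. We define a new
colouring:
\[
c^\ast(w):=\begin{cases}
0 & \text{if } \rho(w)=0,\\
1 & \text{if } \rho(w)=1,\\
\min(\{2,3\}\setminus\{e(w)\}) & \text{if } \rho(w)=2,\\
c(w) & \text{if } \rho(w)=3.
\end{cases}
\]
Clearly, $c^\ast$ is given by a substitution $\sigma$. We verify that $\sigma$ unifies
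$\phi_{\sf e}$. Suppose $w$ has successors and they all have the same new colour $a$. We need
$c^\ast(w)\in A(a)$.
\begin{itemize}
\item
If $\rho(w)=0$, we use that $0$ is in every $A(a)$.
\item
If $\rho(w)=1$, then some successor has $\rho$-value $0$. So, $a=0$, and $1\in A(0)$.
\item
If $\rho(w)=2$, then some successor has $\rho$-value $1$. So, $a=1$, and
$\{2,3\}\subseteq A(1)$.
\item
If $\rho(w)=3$, then $w$ is not faulty and all successors have $\rho$-value $2$ or $3$. If a
successor $v$ has $\rho(v)=2$, then $a\in\{2,3\}$ and $a\neq e(v)=c(w)$. So, $c(w)\in A(a)$.
Otherwise, $w$ and all its successors keep their colours, and we use that $\phi_{\sf e}$ held
at $w$.
\end{itemize}

In a tree, we can let $e(v)$ be the colour of the parent of $v$, with any choice at the root.
Then the faulty points are just those where $\phi_{\sf e}$ fails. So, $c^\ast$ gives a
$2$-repair.

Finally, let $\psi$ be a formula in the two variables of $\phi_{\sf e}$. If
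$\phi_{\sf e}\vdash\psi$, then $\vdash\sigma\psi$, since $\sigma$ is a unifier. If
$\phi_{\sf e}\nvdash\psi$, then, by unravelling, $\psi$ fails somewhere in a tree model of
$\phi_{\sf e}$. With $e$ chosen as above, no point is faulty and $c^\ast=c$. So,
$\nvdash\sigma\psi$.
\end{proof}

\begin{question}
Is it decidable whether a formula is exact in $\K$?
\end{question}

\appendix

\section{The Converse Modality}\label{converse}
Section~\ref{charsection} relies on the fact that the constraint at a point only looks
forward. We show here that this restriction matters. The minimal tense logic $\K_t$ has a
second box, with diamond $\blacklozenge$, that is interpreted by the converse of $R$.
Lemma~\ref{semantic} holds for $\K_t$, by its Kripke completeness for global consequence. We
use no parameters, and we write $\Diamond^{\le r}\chi$ for $\bigvee_{i\le r}\Diamond^i\chi$,
and similarly for $\blacklozenge$.

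\subsection{Hubs}
Let $\psi$ be a formula without the converse modality, of modal depth $r$, in the variables
$p_1,p_2$. Let $H$ be a closed formula. The points that satisfy $H$ are called \emph{hubs}.
Two hubs are \emph{adjacent} if some point can be reached from both in at most $r$ steps. This
relation is reflexive and symmetric. We put
$\nabla\chi:=\Diamond^{\le r}\blacklozenge^{\le r}(H\wedge\chi)$. At a hub, this says that
$\chi$ holds at some adjacent hub. With $x$ a fresh variable, let:
\[ \phi:=H\to\bigl(\psi\vee(x\wedge\nabla\neg x)\vee(\neg x\wedge\nabla x)\bigr). \]

\begin{lemma}\label{hub}
\begin{enumerate}[i.]
\item
Suppose $\sigma_1,\dots,\sigma_m$ send $p_1,p_2$ to closed formulas and
$\bigvee_j\sigma_j\psi$ is a theorem. Then $\phi$ is projective in $\K_t$.
\item
Suppose some frame has exactly one hub, and $\psi$ is false there for all values of $p_1,p_2$.
Then $\phi$ is not projective in $\K_t$.
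\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), the formula $\phi$ is false at the hub for all values of the variables. So, it
has no unifier.

We prove (i). Fix $j$. Put $B:=\neg\phi\wedge\sigma_j\psi$ and $C:=B\wedge\neg\nabla\neg B$.
Only hubs can satisfy these formulas. We define a substitution $\pi_j$ by:
\[
\pi_jx:=x\oplus(B\wedge\neg C),\qquad
\pi_jp_i:=(\blacklozenge^{\le r}C\wedge\sigma_jp_i)\vee(\neg\blacklozenge^{\le r}C\wedge p_i).
\]
If $\M\models\phi$, then $\pi_j\M=\M$. We claim that, for any $\M$, the formula $\phi$ holds
in $\pi_j\M$ wherever $\phi\vee\sigma_j\psi$ holds in $\M$. We need only consider hubs $w$.
The case distinction refers to $\M$.
\begin{itemize}
\item
Suppose $w$ satisfies $C$. Then $p_i$ gets the value of $\sigma_jp_i$ at all points within $r$
steps of $w$. So, $\psi$ becomes true at $w$.
\item
Suppose $w$ satisfies $B\wedge\neg C$. Some adjacent hub $v$ does not satisfy $B$. Since
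$\phi$ fails at $w$, the points $w$ and $v$ agree on $x$. The value of $x$ changes at $w$ and
not at $v$. So, $\phi$ becomes true at $w$.
\item
Suppose $w$ disagrees on $x$ with an adjacent hub. Then $\phi$ holds at both hubs. So, the
value of $x$ changes at neither, and $\phi$ remains true at $w$.
\item
Suppose $w$ satisfies $\psi$. Then $w$ does not satisfy $B$, so no adjacent hub satisfies $C$.
Hence, $p_1,p_2$ are unchanged within $r$ steps of $w$, and $\psi$ remains true at $w$.
\end{itemize}
This proves the claim. The formulas $\sigma_j\psi$ are closed, and every point satisfies one
of them. So, applying $\pi_1,\dots,\pi_m$ in succession makes $\phi$ true everywhere, and it
leaves models of $\phi$ unchanged.
\end{proof}

\subsection{Counter Machines}
The coding below follows the usual method for modal logics, see \cite{CZ97}, in the form in
which Wolter and Zakharyaschev applied it to unification with the universal modality
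\cite{WZ08}.

\begin{theorem}
Projectivity in $\K_t$ is undecidable.
\end{theorem}

\begin{proof}
Consider a machine with two counters, an initial state $q_0$ and a halting state
$q_{\sf f}\neq q_0$. Every state $q\neq q_{\sf f}$ has one instruction. It either increments a
counter and goes to $q'$, or it tests a counter, going to $q''$ if the counter is zero, and
decrementing it and going to $q'$ otherwise. It is undecidable whether such a machine halts
when started in the configuration $(q_0,0,0)$ \cite{Min67}.

Our \emph{labels} are the states and three further symbols ${\sf c}_1$, ${\sf c}_2$ and
${\sf hub}$. We identify them with the numbers $0,\dots,b$. For labels $j$ and for $i=1,2$, we
define:
\begin{gather*}
\lambda_j:=\Diamond(\Diamond^j\top\wedge\Box^{j+1}\bot)\wedge\Diamond^{b+1}\top,
\qquad H:=\lambda_{\sf hub},\qquad L_i:=\lambda_{{\sf c}_i},\\
Z_i:=L_i\wedge\neg\Diamond L_i,\qquad P_i:=L_i\wedge p_i,\qquad
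P_i^+:=L_i\wedge\Diamond P_i,\\
E(q,\chi_1,\chi_2):=\Diamond(\lambda_q\wedge\Diamond\chi_1\wedge\Diamond\chi_2).
\end{gather*}
An increment of the first counter in state $q$ contributes the formula
$E(q,P_1,P_2)\to E(q',P_1^+,P_2)$. A test of the first counter contributes
$E(q,P_1^+,P_2)\to E(q',P_1,P_2)$ and $E(q,Z_1,P_2)\to E(q'',Z_1,P_2)$. The second counter is
treated symmetrically. Let ${\sf Ax}$ be the conjunction of all these formulas, and put
\[ \psi:=({\sf Ax}\wedge E(q_0,Z_1,Z_2))\to\Diamond\lambda_{q_{\sf f}}. \]
We show that the formula $\phi$ obtained from $\psi$ and $H$ is projective iff the machine
halts.

Suppose it halts after $m$ steps. Define closed formulas $\nu_i^0:=Z_i$ and
$\nu_i^{k+1}:=L_i\wedge\Diamond\nu_i^k$. Substituting $\nu_i^k$ for $p_i$ makes $P_i$
equivalent to $\nu_i^k$, and $P_i^+$ to $\nu_i^{k+1}$. So, if step $j$ leads from $(q,k,l)$ to
$(\bar q,\bar k,\bar l)$, there is a substitution $\sigma_j$ by closed formulas such that
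\[
\vdash\sigma_j{\sf Ax}\to
\bigl(E(q,\nu_1^k,\nu_2^l)\to E(\bar q,\nu_1^{\bar k},\nu_2^{\bar l})\bigr).
\]
Chaining these implications, we find
$\vdash(\bigwedge_j\sigma_j{\sf Ax}\wedge E(q_0,Z_1,Z_2))\to\Diamond\lambda_{q_{\sf f}}$. This
is propositionally equivalent to $\bigvee_j\sigma_j\psi$. So, Lemma~\ref{hub}(i) applies.

Suppose the machine does not halt. We build a frame with the following labelled points.
\begin{itemize}
\item
Points $a^i_k$, for $i=1,2$ and $k\in\omega$, with label ${\sf c}_i$. The point $a^i_{k+1}$
sees $a^i_k$.
\item
The configurations $(q,k,l)$ of the run, with label $q$. Such a point sees $a^1_k$ and
$a^2_l$.
\item
One point $w$ with label ${\sf hub}$, which sees all these configurations.
\end{itemize}
We add unlabelled points $o$ and $z_0,\dots,z_b$. The point $o$ sees itself, and $z_{j+1}$ sees
$z_j$. Every point with label $j$ also sees $o$ and $z_j$. There are no other arrows. The
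formula $\Diamond^j\top\wedge\Box^{j+1}\bot$ holds only at $z_j$, and $\Diamond^{b+1}\top$
holds everywhere except at the $z_j$. So, $\lambda_j$ holds exactly at the points with label
$j$. In particular, $w$ is the only hub.

Take any values of $p_1,p_2$. The formula $Z_i$ holds exactly at $a^i_0$. The formula $P_i^+$
fails at $a^i_0$, and it holds at $a^i_{k+1}$ iff $P_i$ holds at $a^i_k$. If each $\chi_i$
implies $L_i$, then $E(q,\chi_1,\chi_2)$ holds at $w$ iff the run contains some $(q,k,l)$ with
$\chi_1$ true at $a^1_k$ and $\chi_2$ true at $a^2_l$. The run is closed under the
instructions, so ${\sf Ax}$ holds at $w$. Moreover, $E(q_0,Z_1,Z_2)$ holds at $w$ and
$\Diamond\lambda_{q_{\sf f}}$ does not. So, $\psi$ is false at $w$, and Lemma~\ref{hub}(ii)
applies.
\end{proof}

\begin{question}
Is projectivity decidable for parameter-free formulas in the symmetric logics {\sf KB} and
{\sf KTB}? The iteration of Theorem~\ref{conproj} is not designed for symmetric frames. On the
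other hand, these logics have too few closed formulas for the coding used above.
\end{question}

\end{document}
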